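\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{invariant}{Invariant}

\newcommand{\eps}{\varepsilon}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\key}{\mathrm{key}}
\newcommand{\Next}{\textsc{Next}}
\newcommand{\Heaviest}{\textsc{Heaviest}}
\newcommand{\Bundles}{\textsc{Bundles}}
\newcommand{\Rebuild}{\textsc{Rebuild}}

\title{A Bundling Technique and a Simpler Algorithm for\\ Dynamic Weighted Interval Scheduling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compton, Mitrovi\'c, and Rubinfeld [ICALP, 2023] proved that a $(1+\eps)$-approximate solution to weighted interval scheduling can be maintained deterministically, under insertions and deletions of jobs, in $\poly(\log n,1/\eps)$ worst-case time. We give a short proof of their theorem.

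Our algorithm computes a few partial schedules at each node of a search tree and puts them back into the instance as new jobs. One exchange step shows that every schedule can then be imitated with few jobs, so a knapsack-style dynamic program suffices at the parent node. This step replaces the charging arguments of the original proof, and no auxiliary approximation algorithm is needed. The update time improves from $O(\eps^{-7}\log^{12}n+\eps^{-6}\log^{13}n)$ to $O(\eps^{-6}\log^{8}n\cdot\log^2(n/\eps))$.
\end{abstract}

\section{Introduction}

In \emph{weighted interval scheduling}, jobs compete for one machine. Each job occupies a fixed interval of time and pays a reward, and we look for non-overlapping jobs of maximum total reward. In geometric terms, we look for a maximum-weight independent set of intervals. For a fixed input, a textbook dynamic program solves the problem in $O(n\log n)$ time.

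When jobs arrive and are cancelled, the problem is harder. A single update can change the whole optimal schedule, and maintaining the exact optimum takes almost linear time per update under a fine-grained hardness assumption~\cite{GP}. Approximation removes this obstacle: Compton, Mitrovi\'c, and Rubinfeld~\cite{CMR} maintain a $(1+\eps)$-approximation in $\poly(\log n,1/\eps)$ time. Their proof, however, rests on a long structural analysis with several interacting charging schemes. This suggests the following question.
\begin{center}
\emph{Can a near-optimal weighted schedule be maintained by a simple algorithm with a short proof?}
\end{center}
We show that it can. Our algorithm repeats one dynamic program, and its analysis is an induction on the height of a tree.

\subsection{Computation Model}
We work in the fully dynamic setting of~\cite{CMR}. An \emph{update} inserts or deletes a job. A \emph{query} asks for the weight of the maintained solution, or whether a given job belongs to it. Times are only compared, and arithmetic and comparisons on weights have unit cost. We write $n$ for the current number of jobs, which need not be bounded in advance, and read $\log n$ as $\log_2(n+2)$.

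\subsection{Our Results}

\begin{theorem}[Weighted dynamic, single machine]\label{thm:main}
For every $\eps\in(0,1]$, a $(1+\eps)$-approximate solution to weighted interval scheduling on one machine can be maintained by a deterministic fully dynamic algorithm with worst-case update time
\[
O\left(\frac{\log^{8}(n)\,\log^2(n/\eps)}{\eps^{6}}\right)
\]
and worst-case query time $O(\log(n)\log(n/\eps))$. The endpoints and the positive weights of the jobs are arbitrary.
\end{theorem}

As $\log^2(n/\eps)=O(\log^2n+1/\eps)$, Theorem~\ref{thm:main} implies the main result of~\cite[Theorem~2]{CMR}, whose bound for updates and queries is $O(\eps^{-7}\log^{12}n+\eps^{-6}\log^{13}n)$. The proof is given in Section~\ref{sec:main}. Its only outside tools are AVL trees and two-dimensional range trees.

\subsection{Related Work}
Our work is closest to~\cite{CMR} and to its predecessor by Henzinger, Neumann, and Wiese~\cite{HNW}. The latter gave the first dynamic $(1+\eps)$-approximation for weighted intervals. It requires jobs of length at least $1$ inside $[0,N]$ with weights in $[1,W]$, and its update time is $(1/\eps)^{O(1/\eps)}\log^2n\log^5N\log W$. The algorithm of~\cite{CMR} removes $N$ and $W$ and depends polynomially on $1/\eps$. We know of no other proof of such a bound. Section~\ref{sec:compare} describes what we take from these two papers.

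\paragraph{Other related work.}
For unit weights, Bhore et al.~\cite{BCIK} obtain update time $O(\eps^{-2}\log n)$, which~\cite{CMR} improves to $O(\eps^{-1}\log n)$. Gawrychowski and Pokorski~\cite{GP} maintain an exact unweighted solution in $\tilde O(n^{1/3})$ amortized time. Bhore and Chan~\cite{BC} maintain constant-factor approximations for weighted fat objects in any fixed dimension.

\section{Overview of Our Techniques}

\subsection{Bundling (Section~\ref{sec:main})}
Suppose a near-optimal schedule has $O(h)$ jobs. Rounding weights down to multiples of about $\OPT/h^2$ then costs only $O(\OPT/h)$. The rounded problem is solved quickly by computing, for each of the $O(h^2)$ possible rewards, the earliest time at which it can be collected. The difficulty is that good schedules may need many jobs.

We make schedules short by treating certain partial schedules as single jobs, called \emph{bundles}. Let $Z$ be the set of earliest times just computed. We rerun the dynamic program from every point of $Z$ and keep each result as a bundle. The key observation is that \emph{every job of positive rounded weight contains a point of $Z$}. So, in any schedule, we may delete the lightest of the first $h$ such jobs and replace everything after it by one bundle. At most $h$ pieces remain.

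We apply this step bottom-up in a search tree. A schedule at a node consists of a schedule at each child and at most one more job. By induction it can be shortened to $2h+1$ pieces, which is few enough for rounding. The bundles of the node bring the count back to $h$.

\subsection{Comparison with Prior Work}\label{sec:compare}
The hierarchical decomposition of time, its bottom-up repair, the implicit storage of the solution, and the use of a small set of cut points come from~\cite{HNW}. From~\cite{CMR} we take the balanced tree on the endpoints, the idea of cutting a schedule at a light job, and the dynamic program indexed by reward. The last of these goes back to knapsack algorithms~\cite{IK}. Adding shortcuts so that near-optimal solutions need few steps is the idea behind hopsets~\cite{Cohen}. Maintaining approximate dynamic programming tables along a tree is studied in general in~\cite{HNRS}.

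The algorithm of~\cite{CMR} also treats solved subproblems as jobs, but only subproblems whose two ends lie on a grid. Actual jobs are handled separately, in ``sparse'' ranges. Its analysis must therefore split an optimal solution into sparse and dense ranges and realign many ranges with the grid of each child, paying from a snapping budget~\cite[Section~5.2.3]{CMR}. The grids come from a family of dynamic unweighted algorithms~\cite[Section~5.4]{CMR}.

Our contribution is to let jobs and bundles enter the same dynamic program, and to cut at that program's own breakpoints. Nothing has to be aligned, each child is charged once, and no grid is maintained. In exchange, we look up jobs in range trees, as~\cite{HNW} does, rather than in one search tree per weight class.

\section{Problem Setup}\label{sec:setup}
A job $J$ is a closed interval $[s_J,f_J]$ with weight $w(J)>0$. We assume that all endpoints are distinct. To arrange this, order equal times by type and then by job identifier. Put ends before starts if jobs that merely touch are compatible, and starts before ends otherwise. This preserves all conflicts.

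An \emph{item} is a job or a bundle. A \emph{schedule} $S$ is a set of items with pairwise disjoint intervals. Its weight $w(S)$ is the sum of their weights, and $\spn(S)$ is the smallest interval containing them all. A \emph{bundle} is a nonempty schedule $S$ regarded as one item, with interval $\spn(S)$ and weight $w(S)$. It is stored as a left-to-right array of pointers to its members. Recursively \emph{unpacking} the bundles in a schedule gives a schedule of jobs with the same weight and span.

We keep all jobs and bundles in one \emph{pool}, which supports insertions, deletions, and two searches:
\begin{itemize}
\item $\Next(x,y)$ returns an item that ends first among those that start after $x$ and weigh at least $y$.
\item $\Heaviest(R)$ returns a heaviest item contained in the interval $R$.
\end{itemize}
Both are instances of standard range searching.

\begin{fact}[Willard and Lueker~\cite{WL}]\label{fact:range}
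A set of $m$ points in the plane, each with a priority, can be maintained deterministically so that the following take $O(\log^2m)$ worst-case time: inserting a point, deleting a point, and finding a point of minimum priority in an axis-parallel, possibly unbounded, rectangle.
\end{fact}

(This is the range-restriction transformation of~\cite{WL} applied to a balanced search tree with subtree minima.) For $\Next$, store an item $I$ as the point $(s_I,w(I))$ with priority $f_I$. For $\Heaviest$, store it as $(s_I,f_I)$ with priority $-w(I)$. Every operation on a pool of $m$ items thus takes $O(\log^2m)$ time.

\section{Dynamic Weighted Interval Scheduling on a Single Machine}\label{sec:main}
This section proves Theorem~\ref{thm:main}. The main tool is the following lemma, proved in Section~\ref{sec:bundles}.

\begin{lemma}[Bundling]\label{lem:bundle}
Let $\cI$ be the set of pool items contained in an open interval $R$, and let $u>0$. Give each item the \emph{value} $v(I)=\lfloor w(I)/u\rfloor$, and suppose that the maximum total value of a schedule in $\cI$ is $K\ge1$. There is a procedure $\Bundles(R,u)$ that uses $O(K^3)$ pool searches and $O(K^3)$ further time, and returns a set $\cB$ of $O(K^2)$ bundles, each made of at most $K$ items of $\cI$. For every schedule $S\subseteq\cI$ and every integer $h\ge1$:
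\begin{enumerate}
\item[(i)] some schedule $S'\subseteq\cI\cup\cB$ has $|S'|\le h$, $\spn(S')\subseteq\spn(S)$, and
\[ w(S')\ge w(S)-|S|u-w(S)/h; \]
\item[(ii)] some bundle in $\cB$ weighs at least $w(S)-|S|u$.
\end{enumerate}
\end{lemma}

\subsection{Hierarchical Decomposition}
Let $T$ be an AVL tree whose keys are the endpoints of the jobs. A job is \emph{in} a node $Q$ if both its endpoints are keys in the subtree of $Q$. Let $\OPT(Q)$ be the maximum weight of a schedule of jobs in $Q$. Let $R(Q)$ be the largest open interval that contains the keys of this subtree and no other key; it can be found in $O(\log n)$ time. The children of $Q$ are $Q_L$ and $Q_R$. Leaves have height $1$, and a missing child has height $0$ and no jobs.

Each node $Q$ owns a set $\cB(Q)$ of bundles, whose members are jobs in $Q$ or bundles owned by proper descendants of $Q$. The \emph{items of $Q$} are the jobs in $Q$ and the bundles owned by $Q$ or its descendants. The pool consists of all jobs and all the sets $\cB(Q)$.

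For height $j$ we use the parameters
\[
h_j=\left\lceil \frac{56\,j^{7/6}}{\eps}\right\rceil
\qquad\text{and}\qquad
\eta_j=\sum_{i=1}^{j}\frac{4}{h_i}\le\frac{\eps}{2},
\]
where the inequality uses $\sum_{i\ge1}i^{-7/6}\le7$. The exponent $7/6$ serves only to make this series converge, so that the parameters do not depend on $n$.

\begin{invariant}\label{inv}
Every node $Q$, of height $j$, satisfies the following.
\begin{enumerate}
\item[(a)] For every schedule $S$ of jobs in $Q$, some schedule $S'$ of at most $h_j$ items of $Q$ has $\spn(S')\subseteq\spn(S)$ and $w(S')\ge w(S)-\eta_j\OPT(Q)$.
\item[(b)] If $\OPT(Q)>0$, some bundle in $\cB(Q)$ weighs at least $(1-\eta_j)\OPT(Q)$.
\end{enumerate}
\end{invariant}

\subsection{Rebuilding a Node}
A node $Q$ of height $j$ computes its bundles as follows.

\begin{center}
\fbox{\begin{minipage}{0.9\linewidth}
$\Rebuild(Q)$: If $\Heaviest(R(Q))$ finds no item, set $\cB(Q)=\emptyset$. Otherwise, let $M$ be the weight of the item found, set $\cB(Q)=\Bundles(R(Q),M/h_j^2)$, and insert these bundles into the pool.
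\end{minipage}}
\end{center}

\begin{lemma}\label{lem:rebuild}
Suppose that the children of $Q$ satisfy Invariant~\ref{inv}, and that the pool items contained in $R(Q)$ are exactly the jobs in $Q$ and the bundles owned by proper descendants of $Q$. Then $\Rebuild(Q)$ establishes Invariant~\ref{inv} at $Q$, and any call it makes to $\Bundles$ has $1\le K\le5h_j^2$.
\end{lemma}

\begin{proof}
Write $h=h_j$ and $W=\OPT(Q)$, and let $\cI$ be the set of pool items contained in $R(Q)$. If $\cI$ is empty there is nothing to prove. Otherwise let $u=M/h^2$. By unpacking, every schedule in $\cI$ weighs at most $W$. In particular, $M\le W$.

A job in $Q$ is in $Q_L$, is in $Q_R$, or contains $\key(Q)$. Hence every schedule $S$ of jobs in $Q$ splits accordingly as $S_L\cup S_R\cup C$ with $|C|\le1$, and
\begin{equation}\label{eq:split}
\OPT(Q_L)+\OPT(Q_R)\le W\le\OPT(Q_L)+\OPT(Q_R)+M.
\end{equation}
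The bundles of the children belong to $\cI$, so part (b) for the children gives $\OPT(Q_L),\OPT(Q_R)\le2M$. Thus $W\le5M$ and $K\le W/u\le5h^2$. Also $K\ge1$, since the heaviest item has value $h^2$.

Now fix $S$, and replace $S_L$ and $S_R$ by the schedules that part (a) provides for the children. The spans of $S_L$, $C$, and $S_R$ are pairwise disjoint, and the replacements stay inside these spans. We therefore obtain a schedule $S^*\subseteq\cI$ with $\spn(S^*)\subseteq\spn(S)$ and $|S^*|\le2h+1\le3h$. By the first inequality in~\eqref{eq:split},
\[
w(S^*)\ge w(S)-\eta_{j-1}W.
\]
Applying Lemma~\ref{lem:bundle}(i) to $S^*$ leaves at most $h$ items and loses at most a further
\[
3hu+W/h\le4W/h=(\eta_j-\eta_{j-1})W.
\]
This proves (a). For (b), take $S$ of weight $W$ and apply Lemma~\ref{lem:bundle}(ii) to $S^*$.
\end{proof}

\subsection{Computing Bundles -- Proof of Lemma~\ref{lem:bundle}}\label{sec:bundles}
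Let $R=(l,r)$. For $z\ge l$ and an integer $t\ge1$, consider the schedules in $\cI$ that start after $z$ and have value at least $t$. Let $E(z,t)$ be one that ends earliest, and let $e(z,t)$ be its ending time, or $\infty$ if there is none. Set $E(z,0)=\emptyset$ and $e(z,0)=z$. The procedure $\Bundles(R,u)$ returns
\[
\cB=\{E(z,t): z\in Z,\ t\ge1,\ e(z,t)<\infty\},
\qquad\text{where}\quad
Z=\{e(l,t):0\le t\le K\}.
\]

\paragraph{Running time.}
Fix $z$. We compute $E(z,t)$ for $t=1,2,\dots$ until it fails to exist, which happens by $t=K+1$. For each $k\in\{1,\dots,t\}$, form the candidate
\[
E(z,t-k)\cup\{\Next(e(z,t-k),\,ku)\},
\]
provided that the search returns an item ending before $r$. Keep a candidate that ends earliest.

Every candidate is a schedule in $\cI$ that starts after $z$ and has value at least $t$. Conversely, take any such schedule and remove its items of value $0$. Let $I$ be its last item and let $k=\min(v(I),t)$. The other items have value at least $t-k$, so $e(z,t-k)<s_I$. Hence the $k$-th candidate exists and ends no later than $I$. This shows that the computation is correct.

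By induction, $E(z,t)$ has at most $t$ items. Each $z$ costs $O(K^2)$ searches and $O(K^2)$ further time. The run with $z=l$ determines $K$ and $Z$, and $|Z|\le K+1$, so the stated bounds follow.

\paragraph{Every item $I\in\cI$ of positive value contains a point of $Z$.}
Since $e(l,0)=l<s_I$, there is a largest $t$ with $e(l,t)<s_I$. Appending $I$ to $E(l,t)$ shows that $e(l,t+1)\le f_I$, and in particular $t+1\le K$. By the choice of $t$ we have $e(l,t+1)\ge s_I$. So $e(l,t+1)\in Z\cap I$.

\paragraph{Shortening a schedule.}
Rounding loses less than $u$ per item, so $u\cdot v(S)\ge w(S)-|S|u$. The bundle $E(l,K)$ weighs at least $uK\ge u\cdot v(S)$, which proves (ii).

For (i), discard the items of value $0$ from $S$. If at most $h$ items remain, they form $S'$. Otherwise, let $I$ be the lightest of the leftmost $h$ remaining items, so that $w(I)\le w(S)/h$, and choose $z\in Z\cap I$. The remaining items to the right of $I$ start after $z$ and have some total value $t\ge1$. Delete them and $I$, and add the bundle $E(z,t)$. This bundle starts after $s_I$ and ends no later than $S$ does. The result $S'$ is therefore a schedule of at most $h$ items inside $\spn(S)$, and
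\[
w(S')\ge u\bigl(v(S)-v(I)\bigr)\ge w(S)-|S|u-w(S)/h. \tag*{\qed}
\]

\subsection{Combining All Ingredients -- Proof of Theorem~\ref{thm:main}}

\paragraph{Updates.}
Insert or delete the job in the pool, and its two endpoints in $T$. Call a node \emph{affected} if it is created or removed, or if the keys or the shape of its subtree change. In an AVL tree there are $O(\log n)$ affected nodes, namely those on the update paths and those involved in rotations. Every ancestor of an affected node is affected. First remove the bundles of \emph{all} affected nodes from the pool. Then call $\Rebuild$ on each affected node still in $T$, children before parents.

An unaffected node keeps its height, its jobs, and its items, so it still satisfies Invariant~\ref{inv}. When a node $Q$ is rebuilt, its proper descendants are up to date, and neither $Q$ nor its ancestors have bundles in the pool. A bundle of any other node has its endpoints in a subtree disjoint from that of $Q$, so it is not contained in $R(Q)$. Lemma~\ref{lem:rebuild} thus applies, and the invariant is restored everywhere.

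The height of $T$ is $O(\log n)$, so every $h_j$ in use is at most some $H=O(\eps^{-1}\log^{7/6}n)$. By Lemmas~\ref{lem:bundle} and~\ref{lem:rebuild}, each node owns $O(H^4)$ bundles. The pool therefore has $O(nH^4)$ items, and a pool operation takes $O(\log^2(n/\eps))$ time. Each affected node costs $O(H^6)$ pool operations and $O(H^6)$ further time. In total, an update takes worst-case time
\[
O\bigl(\log n\cdot H^6\cdot\log^2(n/\eps)\bigr)=O\bigl(\eps^{-6}\log^8n\cdot\log^2(n/\eps)\bigr).
\]

\paragraph{Queries.}
After each update we record a heaviest bundle $B$ owned by the root. The maintained solution is the set of jobs obtained by unpacking $B$, or the empty set if there are no jobs. By Invariant~\ref{inv}(b), its weight is at least $(1-\eps/2)\OPT\ge\OPT/(1+\eps)$, where $\OPT$ is the optimum of the whole instance. This weight is stored with $B$.

To decide whether a job $J$ is in the solution, binary search the members of $B$ for one whose interval contains $s_J$. If there is none, answer no. If it is a job, answer yes exactly when it is $J$. If it is a bundle, repeat the search inside that bundle. Each repetition moves to a bundle owned by a proper descendant, and each bundle has $O(H^2)$ members. A query therefore takes $O(\log n\cdot\log H)=O(\log(n)\log(n/\eps))$ time. \qed

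\end{document}
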